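\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CW}{C_{\mathsf{Wyner}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the R\'enyi Common Information Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Tan stated that the least rate of common randomness needed for
distributed source simulation equals Wyner's common information under the
normalized or unnormalized R\'enyi divergence of any order in $(0,2]$. As they
later pointed out, this is incorrect for orders above one. We give a short,
self-contained proof for orders at most one, where the statement is true. The
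converse consists of one change of measure, the chain rule and compactness. For
orders in $(1,2]$, a second short argument, built on a recent coupling of Yu,
gives the correct value for every finite source. It also identifies exactly the
sources for which the original statement holds. The exponential strong converse
under the total variation distance follows in one line.
\end{abstract}

\section{Introduction}

Does the amount of randomness that two terminals must share in order to imitate
a correlated source depend on how the imitation is judged? When it is judged by
the normalized relative entropy, Wyner~\cite{Wyner} showed that the least rate
for a source $\pi=\pi_{XY}$ is
\begin{equation}
\CW:=\min_{S_{WXY}:\ S_{XY}=\pi,\ X-W-Y} I(XY;W). \label{eq:CW}
\end{equation}
Yu and Tan~\cite{YT18} posed the problem for the R\'enyi divergence of order
$1+s\in[0,2]$. Their main theorem \cite[Theorem~1]{YT18} states that the least
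rate, with or without normalization, is $0$ for $s=-1$ and $\CW$ for
$s\in(-1,1]$, with exponential decay of the divergence at rates above $\CW$.

For $s<0$ the difficulty lies in the converse, because the criterion is weaker
than Wyner's. The proof in~\cite{YT18} first establishes an exponential strong
converse under the total variation (TV) distance by Oohama's recursive
information spectrum method~\cite{Oohama}. It then shows that the resulting
exponent is positive, and returns to the R\'enyi divergence through an
inequality of Sason~\cite{Sason}. The monograph \cite[Section~4.5.2]{YT22} also
relies on Oohama's method, and we know of no other published proof.

For $s>0$ the statement is false. In their correction~\cite{YT20c}, Yu and Tan
replaced it by an upper bound and a lower bound, and Yu~\cite{Yu24} later found
the value for doubly symmetric binary sources. The order $\infty$ corresponds
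\cite{YT20e} to the exact common information of Kumar, Li and
El~Gamal~\cite{KLE}. Yu~\cite{Yu26} recently determined that quantity for all
finite sources by means of an \emph{opposite-order coupling}.

\subsection{Main Contributions}

Since \cite[Theorem~1]{YT18} is false as printed, it cannot be proved in that
form. We prove it for every source and order for which it is true, and we find
the correct value in all remaining cases. No result of
\cite{YT18,YT20c,Yu26} is assumed.

The main simplification is the converse for $s<0$. A R\'enyi divergence of order
below one is a weighted sum of two relative entropies, measured from a tilted
distribution to the target and to the code \cite[Theorem~30]{vEH}. These are
precisely the two quantities that a weak converse needs. The first controls the
source marginal and the rate, and the second controls the Markov chain. Hence no
information spectrum sets, recursion, Lagrange multipliers or analysis of an
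exponent are required, and the TV result becomes a corollary.
Section~\ref{sec:low} replaces Sections~III--IV and Appendices~B--C
of~\cite{YT18}. The idea of running a weak converse under a changed measure is
due to Gu and Effros~\cite{GE} and Tyagi and Watanabe~\cite{TW}, who change the
measure by conditioning on a good event; see~\cite{Wat25} for its use in finding
tight exponents. Like Hamad, Wigger and Sarkiss~\cite{HWS}, we recover the Markov
chain in the limit.

For $s\in(0,1]$ we show that the upper bound of~\cite{YT20c} is always tight.
The coupling in our converse is Yu's~\cite{Yu26}. What we add is the observation
that its relative entropy from the independent coupling also splits into
single-letter terms, which is what finite orders require. To our knowledge,
tightness at these orders has not been proved before for general sources. We
also give a proof of the upper bound that does not use the method of types.

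\subsection{Notation}

All alphabets are finite and logarithms are natural. We write $Z=(X,Y)$ and
$Z_i=(X_i,Y_i)$. For distributions $p$ on $\mathcal X$ and $q$ on $\mathcal Y$,
their product is $pq$ and the set of their couplings is $\mathcal C(p,q)$. Inside
an expectation, $P_{Z|W}$ denotes the random distribution $P_{Z|W}(\cdot|W)$.
Values of probability zero are never conditioned on. The TV distance is
$|P-Q|:=\frac12\sum_z|P(z)-Q(z)|$. For $s\ge-1$, $s\neq0$, let
\[
D_{1+s}(P\|Q):=\frac1s\log\sum_{z\in\supp P}P(z)^{1+s}Q(z)^{-s},
\]
and let $D_1=D$ be the relative entropy. Recall that $D_{1+s}$ is nondecreasing
in $s$~\cite{vEH}.

The index $J$ is uniform on $\{1,\dots,n\}$ and independent of everything else.
For any distribution $Q_{Z^n}$, the chain rule and convexity give
\begin{equation}
nD(Q_{Z_J}\|\pi)\le n\,\E D(Q_{Z_J|JZ^{J-1}}\|\pi)=D(Q_{Z^n}\|\pi^n).
\label{eq:marg}
\end{equation}

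\subsection{Problem Formulation}

An \emph{$(n,R)$-code} consists of a message $M$, uniform on $K\le\e^{nR}$
values, and two random mappings $P_{X^n|M}$ and $P_{Y^n|M}$. It induces the
distribution
\[
P(m,x^n,y^n)=\frac1K\,P(x^n|m)P(y^n|m).
\]
The \emph{unnormalized R\'enyi common information} $T_{1+s}(\pi)$ is the infimum
of the rates $R$ for which some sequence of $(n,R)$-codes satisfies
$D_{1+s}(P_{Z^n}\|\pi^n)\to0$. The \emph{normalized} version
$\widetilde T_{1+s}(\pi)$ asks only that $\frac1nD_{1+s}(P_{Z^n}\|\pi^n)\to0$.
Since $\widetilde T_{1+s}\le T_{1+s}$, it suffices to prove converses for
$\widetilde T_{1+s}$ and achievability for $T_{1+s}$.

\section{Main Results}

A \emph{decomposition} is a distribution $S_{WXY}(w,x,y)=S_W(w)p_w(x)q_w(y)$ with
$S_{XY}=\pi$, that is, a feasible point of~\eqref{eq:CW}. Each $p_wq_w$ lies in
the compact set $\mathcal P_\pi$ of product distributions supported in
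$\supp\pi$. For $s>0$ and $pq\in\mathcal P_\pi$, define
\begin{align}
\Phi_s(pq)&:=\max_{r\in\mathcal C(p,q)}
 \E_r\Big[\log\frac{pq}{\pi}-\frac1s\log\frac{r}{pq}\Big],\label{eq:Phi}\\
\Gamma_{1+s}&:=\min_{\text{decompositions}}\E\,\Phi_s(p_Wq_W).\label{eq:Gamma}
\end{align}
The latter is the quantity called $\Gamma^{\mathrm{UB}}_{1+s}$ in~\cite{YT20c}.
The minima in \eqref{eq:CW} and \eqref{eq:Gamma} are attained, by
Lemmas~\ref{lem:compact} and~\ref{lem:Phi} below.

\begin{thm}[R\'enyi Common Information]\label{thm:main}
For every source $\pi$,
\[
T_{1+s}(\pi)=\widetilde T_{1+s}(\pi)=
\begin{cases}
0, & s=-1,\\
\CW, & s\in(-1,0],\\
\Gamma_{1+s}, & s\in(0,1].
\end{cases}
\]
At every larger rate $R$, there are $(n,R)$-codes for which
$D_{1+s}(P_{Z^n}\|\pi^n)$ tends to zero at least exponentially fast.
\end{thm}

The converse is proved in Sections~\ref{sec:low} and~\ref{sec:high}, and
achievability in Appendix~\ref{app:ach}. For $s\le0$ the whole proof consists of
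Section~\ref{sec:low} and the first two subsections of Appendix~\ref{app:ach}.

To compare Theorem~\ref{thm:main} with the statement in~\cite{YT18}, we need to
know when $\Gamma_{1+s}=\CW$. Say that $\pi$ \emph{factorizes} on a rectangle if
it has the form $a(x)b(y)$ there. The following criterion is from
\cite[Lemma~1]{YT20c}. We include a proof in Appendix~\ref{app:Phi}.

\begin{prop}\label{prop:equal}
Let $s>0$. Then $\Gamma_{1+s}\ge\CW$, with equality if and only if
\begin{itemize}
\item[$(*)$] for some decomposition attaining $\CW$, the source $\pi$ factorizes
on $\supp(p_wq_w)$ for every $w$.
\end{itemize}
Condition $(*)$ fails for every doubly symmetric binary source with crossover
probability in $(0,\frac12)$.
\end{prop}

\begin{rem}
Thus the equality $T_{1+s}=\widetilde T_{1+s}$ in \cite[Theorem~1]{YT18} holds on
the whole range $s\in[-1,1]$. The other assertions of that theorem hold for all
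sources when $s\le0$, and exactly for the sources satisfying $(*)$ when
$s\in(0,1]$. The lower bound of~\cite{YT20c} is at most $\Gamma_{1+s}$, so
Theorem~\ref{thm:main} also contains the corrected theorem for all orders in
$[0,2]$.
\end{rem}

We also recover the exponential results of \cite[Theorem~2]{YT18}.

\begin{thm}[TV Distance]\label{thm:TV}
If $R>\CW$, then $|P_{Z^n}-\pi^n|\to0$ exponentially fast for some sequence of
$(n,R)$-codes. If $R<\CW$, then $|P_{Z^n}-\pi^n|\to1$ exponentially fast for
every such sequence.
\end{thm}

\section{Converse Proof of Theorem~\ref{thm:main} for Orders at Most One}
\label{sec:low}

Both converses end with the following standard fact.

\begin{lem}\label{lem:compact}
Let $\mathcal A$ be a compact set of distributions on
$\mathcal X\times\mathcal Y$, and let $F:\mathcal A\to\mathbb R^k$ be continuous.
Consider all $Q_{WZ}$, with $W$ on any finite alphabet, such that
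$Q_{Z|W=w}\in\mathcal A$ for every $w$. The pairs $(Q_Z,\E F(Q_{Z|W}))$ form a
compact set.
\end{lem}
\begin{IEEEproof}
This set is the convex hull of the graph of $F$. By Carath\'eodory's theorem,
the convex hull of a compact subset of a Euclidean space is compact.
\end{IEEEproof}

\begin{thm}\label{thm:low}
Let $s>-1$ and $R<\CW$. There is an $\eta>0$ such that
$D_{1+s}(P_{Z^n}\|\pi^n)\ge n\eta$ for all $n$ and all $(n,R)$-codes.
\end{thm}
\begin{IEEEproof}
By monotonicity we may assume that $\alpha:=1+s\in(0,1)$. Take a code with
$D_\alpha(P_{Z^n}\|\pi^n)=nd<\infty$, and define
\[
Q(z^n):=\e^{(1-\alpha)nd}\,P(z^n)^{\alpha}\,\pi^n(z^n)^{1-\alpha},
\qquad Q(m|z^n):=P(m|z^n).
\]
This is a probability distribution by the definition of $D_\alpha$. Taking
logarithms and averaging under $Q$ gives
\begin{equation}
D(Q_{Z^n}\|\pi^n)+\frac{\alpha}{1-\alpha}\,D(Q_{MZ^n}\|P_{MZ^n})=nd.
\label{eq:tilt}
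\end{equation}

From now on let $(M,Z^n)\sim Q$, and put $Z=(X,Y):=Z_J$ and $W:=(J,M,Z^{J-1})$.
By the chain rule,
\begin{align}
nI(Z;W)&\le n\,\E D(Q_{Z|W}\|\pi)=\E D(Q_{Z^n|M}\|\pi^n)\nonumber\\
&=I(M;Z^n)+D(Q_{Z^n}\|\pi^n)\le nR+D(Q_{Z^n}\|\pi^n).\label{eq:rate}
\end{align}
Next, $P_{Z_i|MZ^{i-1}}=P_{X_i|MX^{i-1}}P_{Y_i|MY^{i-1}}$ is a product
distribution, and $D(r\|r_Xr_Y)\le D(r\|pq)$ for all $r,p,q$. So the chain rule
also gives
\begin{equation}
nI(X;Y|W)\le\sum_{i=1}^n\E D(Q_{Z_i|MZ^{i-1}}\|P_{Z_i|MZ^{i-1}})
\le D(Q_{MZ^n}\|P_{MZ^n}).\label{eq:markov}
\end{equation}
Substituting \eqref{eq:tilt} into \eqref{eq:marg}, \eqref{eq:rate} and
\eqref{eq:markov}, we obtain
\[
D(Q_Z\|\pi)\le d,\qquad I(Z;W)\le R+d,\qquad
I(X;Y|W)\le\frac{1-\alpha}{\alpha}\,d.
\]

Suppose that $d$ can be arbitrarily small. Apply Lemma~\ref{lem:compact} on the
whole simplex with $F(r)=(H(r),D(r\|r_Xr_Y))$, so that
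$\E F(Q_{Z|W})=(H(Z|W),I(X;Y|W))$. A limit point as $d\to0$ is a triple
$(W,X,Y)$ with $Z\sim\pi$, $I(X;Y|W)=0$ and $I(Z;W)=H(Z)-H(Z|W)\le R$. This
contradicts $R<\CW$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:TV}]
The first claim follows from Theorem~\ref{thm:main} with $s=0$ and Pinsker's
inequality. For the second, Theorem~\ref{thm:low} with $s=-\frac12$ gives
\[
1-|P_{Z^n}-\pi^n|=\sum_{z^n}\min\{P(z^n),\pi^n(z^n)\}
\le\sum_{z^n}\sqrt{P(z^n)\pi^n(z^n)}\le\e^{-n\eta/2}
\]
for every $(n,R)$-code.
\end{IEEEproof}

\section{Converse Proof of Theorem~\ref{thm:main} for Orders Above One}
\label{sec:high}

We need two properties of the maximization~\eqref{eq:Phi}, both proved in
Appendix~\ref{app:Phi}. Part~(i) is used in this section. Part~(ii), which is
the classical matrix scaling of Sinkhorn~\cite{Sinkhorn}, is used for
achievability.

\begin{lem}\label{lem:Phi}
Let $s>0$.
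\begin{itemize}
\item[(i)] $\Phi_s$ is continuous on $\mathcal P_\pi$.
\item[(ii)] Any maximizer $r$ in \eqref{eq:Phi} is positive on $\supp(pq)$, and
there are real functions $f,g$ such that, on this set,
\begin{equation}
\log\frac{p(x)q(y)}{\pi(x,y)}-\frac1s\log\frac{r(x,y)}{p(x)q(y)}=f(x)+g(y).
\label{eq:scaling}
\end{equation}
In particular, $\Phi_s(pq)=\E_pf+\E_qg$.
\end{itemize}
\end{lem}

\begin{thm}\label{thm:high}
Let $s>0$ and $R<\Gamma_{1+s}$. There is an $\eta>0$ such that
$D_{1+s}(P_{Z^n}\|\pi^n)\ge n\eta$ for all $n$ and all $(n,R)$-codes.
\end{thm}
\begin{IEEEproof}
Take a code with $D_{1+s}(P_{Z^n}\|\pi^n)=nd<\infty$, so that every $Z_i$ lies in
$\supp\pi$ almost surely. Following~\cite{Yu26}, we read $X^n$ forwards and $Y^n$
backwards:
\[
W_i:=(M,X^{i-1},Y_{i+1}^n),\qquad p_i:=P_{X_i|MX^{i-1}},\qquad
q_i:=P_{Y_i|MY_{i+1}^n}.
\]
Under $P$, the law of $Z_i$ given $W_i$ is $p_iq_i\in\mathcal P_\pi$. Let $r_i$,
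a function of $W_i$, be a coupling that attains $\Phi_s(p_iq_i)$. On the support
of $P$ define
\[
\rho_i:=\frac{r_i(X_i,Y_i)}{p_i(X_i)q_i(Y_i)},\qquad
Q:=P\cdot\rho_1\cdots\rho_n .
\]

The factor $\rho_j$ depends only on $(M,X^j,Y_j^n)$. Since $r_j$ has marginals
$p_j$ and $q_j$,
\[
\E_P[\rho_j\mid M,X^{j-1},Y^n]=1=\E_P[\rho_j\mid M,X^n,Y_{j+1}^n].
\]
Averaging $\rho_1\cdots\rho_n$ over $X_n,\dots,X_{i+1}$, in this order, therefore
removes $\rho_n,\dots,\rho_{i+1}$. Averaging next over $Y_1,\dots,Y_{i-1}$
removes $\rho_1,\dots,\rho_{i-1}$. Hence
$\E_P[\rho_1\cdots\rho_n\mid W_i,Z_i]=\rho_i$. This says that $Q$ is a
probability distribution with
\begin{equation}
Q_{W_i}=P_{W_i},\qquad Q_{Z_i|W_i}=r_i.\label{eq:coupling}
\end{equation}

Now $\e^{nR}P(Z^n)\ge P(Z^n|M)=\prod_ip_i(X_i)q_i(Y_i)$. This bound, a change of
measure from $P$ to $Q$ with Jensen's inequality, and \eqref{eq:coupling} give in
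turn
\begin{align*}
n(R+d)&\ge\frac1s\log\E_P\prod_{i=1}^n
 \Big(\frac{p_i(X_i)q_i(Y_i)}{\pi(Z_i)}\Big)^{s}\\
&\ge\sum_{i=1}^n\E_Q\Big[\log\frac{p_i(X_i)q_i(Y_i)}{\pi(Z_i)}
 -\frac1s\log\rho_i\Big]
=\sum_{i=1}^n\E_P\,\Phi_s(p_iq_i).
\end{align*}
With $Z:=Z_J$ and $W:=(J,W_J)$, this reads $\E\,\Phi_s(P_{Z|W})\le R+d$.
Moreover, $D(P_Z\|\pi)\le d$ by \eqref{eq:marg} and $D\le D_{1+s}$. If $d$ could
be arbitrarily small, Lemma~\ref{lem:compact} with $\mathcal A=\mathcal P_\pi$
and $F=\Phi_s$ would give a decomposition with $\E\,\Phi_s(p_Wq_W)\le R$. This
contradicts $R<\Gamma_{1+s}$.
\end{IEEEproof}

\section{Conclusion and Future Work}

On each side of order one, the converse follows from a single change of measure.
Below one, the code is tilted towards the target, and the answer is Wyner's
common information. Above one, the outputs of the two terminals are recoupled,
and the answer is larger unless $(*)$ holds.

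Theorem~\ref{thm:high} is valid for all $s>0$, whereas Lemma~\ref{lem:cover}
below needs $s\le1$. We have not treated achievability for orders above two, or
the best exponents at any order.

\appendices

\section{Achievability Proof of Theorem~\ref{thm:main}}\label{app:ach}

\subsection{A One-Shot Bound}

The following soft-covering bound and its proof are
known~\cite{Hayashi,YT19}.

\begin{lem}\label{lem:cover}
Let $t\in(0,1]$ and $R\ge0$, and let $V_{UX^nY^n}$ satisfy $X^n-U-Y^n$. Some
$(n,R)$-code satisfies
\begin{equation}
\e^{tD_{1+t}(P_{Z^n}\|\pi^n)}\le
\E_V\Big[\Big(\frac{V(Z^n)}{\pi^n(Z^n)}\Big)^t\Big]
+2\e^{-ntR}\,\E_V\Big[\Big(\frac{V(Z^n|U)}{\pi^n(Z^n)}\Big)^t\Big].
\label{eq:cover}
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $K=\lfloor\e^{nR}\rfloor\ge\e^{nR}/2$. Draw $U_1,\dots,U_K$ independently
from $V_U$, and set $P(z^n|m)=V(z^n|U_m)$. By symmetry, Jensen's inequality over
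$U_2,\dots,U_K$, and $(a+b)^t\le a^t+b^t$,
\begin{align*}
\E\big[P(z^n)^{1+t}\big]&=\E\big[V(z^n|U_1)\,P(z^n)^t\big]
\le\E\Big[V(z^n|U_1)\Big(V(z^n)+\frac{V(z^n|U_1)}{K}\Big)^t\Big]\\
&\le V(z^n)^{1+t}+K^{-t}\,\E\big[V(z^n|U_1)^{1+t}\big].
\end{align*}
Divide by $\pi^n(z^n)^t$, sum over $z^n\in\supp V_{Z^n}$, and choose a codebook
that is no worse than the average.
\end{IEEEproof}

\subsection{Orders at Most One}

For $s=-1$, let both terminals ignore $M$ and output uniformly distributed
sequences. Then $D_0(P_{Z^n}\|\pi^n)=-\log\pi^n(\supp P_{Z^n})=0$.

For $s\in(-1,0]$ and $R>\CW$, let $S$ attain \eqref{eq:CW}, and put
$\Lambda(t):=\log\E_S[(S(Z|W)/\pi(Z))^t]$. Since $\Lambda(0)=0$ and
$\Lambda'(0)=\CW<R$, we can fix $t\in(0,1]$ with $\Lambda(t)<tR$. Apply
Lemma~\ref{lem:cover} with $V=S^n$ and $U=W^n$. The first term in
\eqref{eq:cover} equals $1$, so
\[
D_{1+s}(P_{Z^n}\|\pi^n)\le D_{1+t}(P_{Z^n}\|\pi^n)
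\le\frac2t\,\e^{-n(tR-\Lambda(t))}.
\]

\subsection{Orders Above One}

Let $s\in(0,1]$ and $R=\Gamma_{1+s}+3\delta$ with $\delta>0$. As
in~\cite{YT18,YT20c} we truncate a product distribution, but one scalar
constraint at each terminal is enough.

Let $S$ attain \eqref{eq:Gamma}. For each $w$, take $r_w,f_w,g_w$ from
Lemma~\ref{lem:Phi}(ii), so that $\E f_W(X)+\E g_W(Y)=\Gamma_{1+s}$. Under $S^n$,
let $G$ be the event that
\[
\frac1n\sum_{i=1}^nf_{W_i}(X_i)\le\E f_W(X)+\delta
\quad\text{and}\quad
\frac1n\sum_{i=1}^ng_{W_i}(Y_i)\le\E g_W(Y)+\delta .
\]
By \eqref{eq:scaling},
\begin{equation}
\E_{S^n}\Big[1_G\Big(\frac{S^n(Z^n|W^n)}{\pi^n(Z^n)}\Big)^s\Big]
\le\e^{ns(R-\delta)}\,\E_{S^n}\prod_{i=1}^n
\frac{r_{W_i}(Z_i)}{p_{W_i}(X_i)q_{W_i}(Y_i)}=\e^{ns(R-\delta)}.
\label{eq:moment}
\end{equation}

By Hoeffding's inequality, $\epsilon_n:=1-S^n(G)$ is exponentially small. By
Markov's inequality, the event $G':=G\cap\{S^n(G|W^n)\ge\frac12\}$ has probability
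$\gamma\ge1-3\epsilon_n$. For large $n$, let $V:=S^n(\cdot\,|G')$. Given $W^n$,
the event $G'$ constrains $X^n$ and $Y^n$ separately, so $X^n-W^n-Y^n$ holds
under $V$. On the support of $V$ we have
\[
V\le\gamma^{-1}1_G\,S^n,\qquad V(z^n)\le\gamma^{-1}\pi^n(z^n),\qquad
V(z^n|w^n)\le2S^n(z^n|w^n).
\]
Lemma~\ref{lem:cover} with $t=s$ and $U=W^n$, together with \eqref{eq:moment},
now gives a code with
\[
\e^{sD_{1+s}(P_{Z^n}\|\pi^n)}\le\gamma^{-s}+2^{1+s}\gamma^{-1}\e^{-ns\delta}
\le\frac{1+4\e^{-ns\delta}}{1-3\epsilon_n}.
\]
The divergence is therefore exponentially small.

\section{Proofs of Lemma~\ref{lem:Phi} and Proposition~\ref{prop:equal}}
\label{app:Phi}

\subsection{Proof of Lemma~\ref{lem:Phi}}

Every $r\in\mathcal C(p,q)$ is supported in $\supp(pq)\subseteq\supp\pi$. The
objective in \eqref{eq:Phi} equals
\[
\psi(r):=\E_r\log\frac1\pi-\frac{1+s}{s}\big(H(r_X)+H(r_Y)\big)+\frac1sH(r),
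\]
which is continuous on the distributions supported in $\supp\pi$.

(i) Let $p_kq_k\to pq$ in $\mathcal P_\pi$. Any limit point of couplings of
$(p_k,q_k)$ is a coupling of $(p,q)$, so $\limsup_k\Phi_s(p_kq_k)\le\Phi_s(pq)$.
Conversely, choose $\theta_k\in[0,1)$ with $\theta_k\to1$, $p_k\ge\theta_kp$ and
$q_k\ge\theta_kq$. For any $r\in\mathcal C(p,q)$, the distribution
\[
\theta_kr+\frac{(p_k-\theta_kp)(q_k-\theta_kq)}{1-\theta_k}
\]
belongs to $\mathcal C(p_k,q_k)$. It tends to $r$, because its second term has
mass $1-\theta_k$. Hence $\liminf_k\Phi_s(p_kq_k)\ge\Phi_s(pq)$.

(ii) On $\mathcal C(p,q)$, the function $\psi$ is $\frac1sH(r)$ plus an affine
function. If a maximizer $r$ vanished somewhere on $\supp(pq)$, then
$\psi((1-\lambda)r+\lambda pq)$ would have right derivative $+\infty$ at
$\lambda=0$, which is impossible. So $r$ is positive on $\supp(pq)$, and
\eqref{eq:scaling} is the stationarity condition for the linear constraints
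$r_X=p$ and $r_Y=q$. Averaging \eqref{eq:scaling} under $r$ gives the last claim.

\subsection{Proof of Proposition~\ref{prop:equal}}

Taking $r=pq$ shows that $\Phi_s(pq)\ge D(pq\|\pi)$. If equality holds, then $pq$
is a maximizer, and \eqref{eq:scaling} shows that $\pi$ factorizes on
$\supp(pq)$. Conversely, if $\pi$ factorizes there, then $\E_r\log(pq/\pi)$ is
the same for all couplings $r$, and equality holds. Every decomposition thus
satisfies
\[
\E\,\Phi_s(p_Wq_W)\ge\E D(p_Wq_W\|\pi)=I(Z;W)\ge\CW,
\]
with equality throughout exactly when it is as in $(*)$. Since the minimum in
\eqref{eq:Gamma} is attained, the first claim follows.

A doubly symmetric binary source with crossover probability in $(0,\frac12)$ can
be written as $X=W\oplus A$, $Y=W\oplus B$. Here $W,A,B$ are independent, $W$ is
a uniform bit, and $A,B\sim\mathrm{Bern}(a)$ for some $a\in(0,\frac12)$. For this
decomposition,
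\[
H(Z|W)=H(A,B)>H(A\oplus B)=H(X\oplus Y).
\]
Now take any decomposition, with auxiliary variable $W'$, on all of whose
rectangles $\pi$ factorizes. Since $X$ and $Y$ are dependent, $\pi$ does not
factorize on $\{0,1\}^2$. Each rectangle therefore lies in one row or one column,
where $X\oplus Y$ determines $Z$. Hence $H(Z|W')\le H(X\oplus Y)<H(Z|W)$, so $W'$
does not attain $\CW$, and $(*)$ fails.

\end{document}
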